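# LOGARITHMICALLY SLOW COARSENING WITHOUT RANDOMNESS: A PROOF FOR QUENCHES AND FOR SLOW COOLING

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove logarithmic domain growth in a nonrandom two-dimensional lattice model with local matching rules, on-site energies and single-site heat-bath dynamics. After a quench from infinite temperature to any positive temperature $T$ below the ordering transition, the domain size $L(t)$ is of order $T\ln t$, with matching upper and lower bounds. The model is also glassy: cooling at rate $\Gamma$ leaves domains of size of order $\ln(1/\Gamma)$, and no temperature schedule gives faster than logarithmic growth.

We also treat the [111] tiling model of Shore, Sethna, Holzer and Elser. There we prove that the conventional $t^{1/3}$ law fails throughout the frozen phase, since a growth exponent cannot exceed $1/4$.

## INTRODUCTION

Domains in a pure system with short-range interactions usually grow as $t^{1/2}$, or as $t^{1/3}$ if the order parameter is conserved. Shore, Sethna, Holzer and Elser [1,2] proposed two exceptions: a frustrated Ising model, and a tiling model of its [111] interface. They identified barriers proportional to $L$, which suggest $L\sim\ln t$ [3], and supported this law by simulation.

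Their work left two problems. They could not show that a quenched system has to cross the barriers. They had also hoped for a model that orders logarithmically under slow cooling, but found evidence for $L\sim\Gamma^{-1/4}$ instead.

Later evidence for slow growth and glassy cooling in plaquette models is numerical [4]. Logarithmic coarsening has been argued for the ABC model [5], which is driven and has a long-range effective Hamiltonian. The East model coarsens anomalously as $T\to0$ [6], but has no ordered phase at $T>0$. Exponentially slow relaxation of prepared density modulations occurs in other constrained dynamics [7]. We know of no published proof of logarithmic coarsening from a disordered state, at fixed positive temperature, for a nonrandom short-range Hamiltonian.

Here we construct a model in which both problems can be solved. Like the tiling model of Ref. 1, it has hard local constraints, and every elementary move that respects them is allowed. We then return to the tiling model itself.

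The construction borrows from zig-zag tile assembly [8] and from Kittel's zipper [9]. The lower bound on $L$ combines entropy production [10] with canonical paths [11].

## THE SHELL MODEL

Each site of an $N\times N$ square $\Lambda$ takes one of thirteen states. There are two kinds of solvent, a seed $S$, and tiles $A_1,\dots,A_5,B_1,\dots,B_5$. A configuration is *legal* if every $A$ and $B$ tile has the following neighbors in $\Lambda$. Seeds and solvent need no support.

| Tile | Predecessor | Second support |
|---|---|---|
| $A_1$ | west: $B_5$ or $S$ | none |
| $A_2$ | south: $A_1$ or $A_2$ | southwest: $B_4$ or $B_5$ |
| $A_3$ | south: $A_1$ or $A_2$ | southwest: $B_3$ or $S$ |
| $A_4$ | east: $A_3$ or $A_4$ | south: $B_2$ or $B_3$ |
| $A_5$ | east: $A_3$ or $A_4$ | south: $B_1$ or $S$ |
| $B_1$ | south: $A_5$ | none |
| $B_2$ | west: $B_1$ or $B_2$ | southwest: $A_4$ or $A_5$ |
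| $B_3$ | west: $B_1$ or $B_2$ | southwest: $A_3$ |
| $B_4$ | north: $B_3$ or $B_4$ | west: $A_2$ or $A_3$ |
| $B_5$ | north: $B_3$ or $B_4$ | west: $A_1$ |

The Hamiltonian is

$$H(\sigma)=\sum_x\epsilon(\sigma_x),\qquad \epsilon=\begin{cases}+2&\text{for }A_2,A_4,\\-2&\text{for }B_2,B_4,\\+1&\text{otherwise.}\end{cases}\tag{1}$$

The model is frustrated because the favorable $B$ tiles must rest on unfavorable $A$ tiles.

Sites of energy $+1$ are *defects*. The defect-free legal configurations of the plane are the four patterns of alternating $A$ and $B$ stripes. Indeed, an $A_2$ or $B_4$ then forces vertical stripes on a half-plane to its left. An $A_4$ or $B_2$ forces horizontal stripes on a half-plane below it, and the two cases are incompatible.

At rate one, each site is resampled among the states that keep the configuration legal, with weights $e^{-\beta\epsilon}$, where $\beta=1/T$. The initial distribution is always uniform on legal configurations, which is equilibrium at $T=\infty$. With $D$ the number of defects, we define

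$$L(t)=N^2/\langle D\rangle_t .$$

We show below that the model orders at a temperature $T_c\in[1/2,1/\ln3]$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

**Theorem 1 (quench).** For each $0<T<T_c$ there is a $t_0(T)$ such that, for all $t\ge t_0$ and $N\ge\ln t$,

$$c\,(1-T/T_c)^2\,T\ln t\;\le\;L(t)\;\le\;4T\ln t .$$

**Theorem 2 (cooling).** There is a $t_0$ such that $L(t)\le6\ln t$ for all $t\ge t_0$, all $N$, and every piecewise continuous schedule $T(\cdot)\in(0,\infty]$. For linear cooling $T(t)=T_0-\Gamma t$ with $T_0\ge T_c$, small enough $\Gamma$ and $N\ge\ln(1/\Gamma)$, the length reached at $T=0$ satisfies

$$c\ln(1/\Gamma)\;\le\;L\;\le\;6\ln(T_0/\Gamma).$$

We first describe the legal configurations. A seed generates the following pattern, continued over the quadrant:

```
B1 B2 B2 B2 B3
A5 A4 A4 A3 B4
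B1 B2 B3 A2 B4
A5 A3 B4 A2 B4
S  A1 B5 A1 B5
```

Shell $n$ consists of the sites $(i,j)$ with $\max(i,j)=n$. The predecessor relation orders the pattern into a single path, which runs through the shells in alternating directions. A *crystal* is a translate of a finite initial segment of this path, and its last tile is its *tip*. A *piece* is a crystal or a single solvent site.

**Lemma 1.** The legal configurations are exactly the partitions of $\Lambda$ into pieces.

*Proof.* Such a partition is legal, because every support of a tile comes earlier in its own crystal.

Conversely, the type of a tile fixes the only site at which it can have a successor. The predecessor relation therefore divides the tiles into cycles and paths that start at seeds. Such a path follows the pattern by induction: the second support of the next tile, if it needs one, lies earlier on the same path and determines its type.

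Any cycle contains a corner, $A_3$ or $B_3$. Among corners on cycles, choose one of least coordinate sum. Suppose it is an $A_3$; the other case is symmetric. Its southwest neighbor is a corner or a seed, so it lies on a seeded path $P$.

Follow the predecessors of this $A_3$ downward. The first has its west neighbor on $P$. The property passes from each $A_2$ to the tile below it, since the southwest neighbor of an $A_2$ is the successor of its west neighbor. We eventually reach an $A_1$ whose west neighbor, which is its predecessor, lies on $P$. This is impossible on a cycle. ∎

In particular, a tip can always be replaced by solvent or by a seed.

A crystal with its tip in shell $n$ has *side* $s=n+1$, and solvent has side 1. Every piece consists of a *core* and at most two strips of width one. The core is the largest complete square in the piece, and has side $s$ or $s-1$.

Shell $n\ge1$ contains three defects and $2(n-1)$ other tiles. A crystal complete through shell $n$ thus has energy $n+1$ for even $n$ and $5n-1$ for odd $n$. While the tip moves through shell $n\ge1$, the energy stays between $n$ and $5n$. Hence every piece satisfies

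$$\max(1,s-1)\le\text{energy}\le5s,\qquad s\le\text{number of defects}\le3s .\tag{2}$$

Writing $u=\langle H\rangle/N^2$, we obtain $1/(6u)\le L\le5/u$. So $L$ agrees, up to constants, with the usual length defined from the excess energy.

Let $Z(V;\beta)$ be the partition function for filling a region $V$ with pieces. Write $Z_N$ when $V=\Lambda$, and define

$$\beta_c=1/T_c=\inf\{\beta\ge0:\ Z_N(\beta)\le1\text{ for all }N\}.$$

By monotonicity and continuity,

$$Z_N(\beta_c)\le1\quad\text{for all }N.\tag{3}$$

Since $Z_1=3e^{-\beta}$, we have $\beta_c\ge\ln3$. At $\beta=2$, the total weight of all pieces up to translation is at most

$$3e^{-2}+\sum_{n\ge1}(2n+1)e^{-2n}<1.$$

Removing the piece that covers the lexicographically first site of $V$ gives $Z(V;2)\le1$ by induction. Thus $\beta_c\le2$.

This temperature is the ordering transition. Convexity of $\ln Z_N$ and Eq. (3) give

$$(\beta-\beta_c)\langle H\rangle_{\rm eq}\le-\ln Z_N(\beta).$$

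For $T<T_c$ the right side is at most $5\beta N$, because one crystal can fill $\Lambda$. The equilibrium defect density therefore tends to zero. For $T>T_c$ some $Z_m$ exceeds 1, and packing $\Lambda$ with $m\times m$ squares gives $\liminf N^{-2}\ln Z_N>0$. The defect density then stays positive.

## PROOF OF LOGARITHMICALLY SLOW GROWTH

A large crystal contains a long column of $A_2$ tiles. We show that building such a column is an uphill process whatever its surroundings do.

Fix $\lambda>1$ such that $\lambda\le2e^{\beta(t)}$ at all times. For a site $y$, let $K$ be the number of consecutive $A_2$ tiles directly above $y$, and let $z$ be the next site above them. Only the placement of an $A_2$ at $z$ can increase $K$.

Suppose that this placement is legal. Then the southwest neighbor of $z$ is $B_4$ or $B_5$, and so its west neighbor is $B_3$ or $B_4$. The present occupant of $z$ is therefore none of $A_1,A_2,A_3$. This has two consequences.

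1. The site above $z$ holds neither $A_2$ nor $A_3$. The new tile would be a tip, and $K$ would rise by exactly one. Both solvents compete for $z$, so the rate of this move is at most $1/(1+2e^\beta)$.
2. If $K\ge1$, the top tile of the column is a tip. It is replaced at rate at least $2e^\beta/(1+2e^\beta)$.

For $K\ge1$, the drift of $\lambda^K$ is then at most

$$\lambda^K\,\frac{\lambda-1}{1+2e^\beta}\Big(1-\frac{2e^\beta}{\lambda}\Big)\le0 .$$

The drift is also nonpositive when the placement is illegal, and it is at most 1 when $K=0$. Therefore

$$\langle\lambda^K\rangle_t\le\langle\lambda^K\rangle_0+t .\tag{4}$$

Initially, a specified crystal of $M$ tiles has probability at most $2^{-M}$, since it can be replaced by solvent in $2^M$ ways. A given site belongs to at most $M$ such crystals. A column of $m$ tiles $A_2$ requires $M\ge m^2$. Thus, uniformly in $N$,

$$\langle\lambda^K\rangle_0\le C_\lambda:=1+\sum_{m\ge1}\lambda^m\sum_{M\ge m^2}M2^{-M}<\infty .$$

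A crystal of side $s\ge5$ has a complete odd shell of index at least $s-3$. It therefore has a column of at least $s-4$ tiles $A_2$. Let $s(x)$ be the side of the piece containing $x$. Summing over the position of the column and using Eq. (4), we find

$$\Pr{}_t\,[s(x)=s]\le4s^2(C_\lambda+t)\lambda^{4-s}.\tag{5}$$

Put $r=2\ln t/\ln\lambda$. The sum of Eq. (5) over $s>r$ tends to zero as $t\to\infty$, uniformly in $N$ and in the schedule.

A piece has at most $s^2$ sites and at least $s$ defects, so $D\ge\sum_x1/s(x)$. For large $t$ this gives $\langle D\rangle\ge N^2/(2r)$, that is,

$$L(t)\le4\ln t/\ln\lambda .$$

The choices $\lambda=2e^\beta$ and $\lambda=2$ prove the upper bounds in Theorems 1 and 2.

## LOWER BOUND FOR THE COARSENING PROCESS

We must now show that the crystals do not jam at a still smaller scale. Melting a region of size $\ell$ and regrowing it costs energy of order $\ell^2$, which would give only $L\gtrsim\sqrt{\ln t}$. We need rearrangements that cost $O(\ell)$.

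### Cutting a rectangle

The *size* of an $a\times b$ rectangle $R$ is $a+b$. Its *standard filling* follows Euclid's algorithm: put a complete square crystal of side $\min(a,b)$ at the left or bottom end, and repeat on the remainder.

By induction, the sides of these squares sum to at most $a+b$. The energy is thus at most $5(a+b)$. A rectangle of width one is filled with seeds.

A *route* is a sequence of legal single-site changes. Routes can be reversed. By Lemma 1, a route between fillings of a region is legal whatever pieces lie outside it.

**Lemma 2.** Let a lattice line cut a rectangle $R$ of size at most $p$ into $R'$ and $R''$. There is a route within $R$ from its standard filling to those of $R'$ and $R''$, along which the energy in $R$ is at most $Cp$.

*Proof.* Let $M(p)$ be the least bound that serves for all such cuts. It is finite because every filling can be melted, and it is zero for $p<3$. For $p\ge3$, call a rectangle *reduced* if its size is at most $5p/6$.

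Consider a partition of $R$ into boundedly many rectangles with standard fillings. Its energy is $O(p)$. We can therefore cut a reduced member, or undo such a cut, with total energy at most $M(5p/6)+Cp$.

Within the same budget, any rectangle of size at most $p$ can be broken into at most five reduced ones. Take $a\ge b$; the other case is symmetric.

- If $a\ge2b$, cut at distance $b\lfloor a/(2b)\rfloor$ from the left. The filling does not change. Both parts have width at least $a/4\ge(a+b)/6$, so both are reduced.
- If $a<2b$, the filling is a square of side $b$ together with a possibly empty remainder of size $a<2p/3$. For $b=1$ the square is reduced. For $b\ge2$ we break it into its four quadrants, which have size at most $b+1\le3p/4$.

To break the square, let $k$ run from $b$ down to 1. At stage $k$, the lower left $k\times k$ square is one crystal. The rest is divided into cells by the two quadrant lines and by the two lines along the top and right of this crystal. Each cell has its standard filling.

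To reach stage $k-1$, turn the outer shell into seeds, starting from the tip. Then cut along the two new lines and merge across the two old ones, keeping the quadrant lines. There are at most sixteen cells, and each operation takes place within a quadrant. After stage 1, merge the cells of each quadrant.

Now apply this breaking procedure to $R$, and separately to $R'$ and $R''$. Extend all sides of the resulting rectangles into a common grid, which has boundedly many cells. Both partitions reach this grid by cuts of reduced rectangles. Hence

$$M(p)\le M(5p/6)+Cp,$$

and iteration gives $M(p)\le6Cp$. ∎

### Sweeping a box

Fix an $\ell\times\ell$ box $Q\subset\Lambda$, and let $Q^+$ be the concentric box of side $3\ell$. Call a piece *large* if its side exceeds $\ell$. In a configuration $\sigma$, let $U\subset Q^+$ be the union of the pieces that meet $Q$ and are not large. Let $H_U$ be their energy. We need two geometric facts.

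(i) At most nine large pieces meet $Q$, since each contains an $\ell\times\ell$ square inside $Q^+$.

(ii) The pieces of $U$ that meet a given row or column have total side at most $18\ell$. Indeed, the core of each occupies at least $s/2$ sites of that line or of an adjacent one, all within $Q^+$.

By (i), $U\cap Q$ splits into boundedly many rectangles. By (ii), applied to the four boundary lines of $Q$, the set $U\setminus Q$ splits into rectangles of total size $O(\ell)$. Call all these the *target rectangles*. Let $\Phi\sigma$ be the configuration obtained from $\sigma$ by giving them their standard fillings.

We pass from $\sigma$ to $\Phi\sigma$ by treating the columns of $Q^+$ from left to right. At column $i$ we do the following.

1. In each piece of $U$ whose leftmost column is $i$, turn any incomplete shell or solvent into seeds. The piece becomes at most three rectangles with standard fillings.
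2. Cut column $i$ off the remaining part of each rectangle produced in this way, using Lemma 2. Column $i$ of $U$ now consists of seeds.
3. Merge these seeds with the parts of the target rectangles to their left, again using Lemma 2.

Cuts and merges are done one at a time. Let $\omega$ be the family of original pieces of $U$ that have a site in a column $\le i$. Every configuration $\xi$ met at column $i$ agrees with $\sigma$ outside $\omega$. In the region covered by $\omega$, its energy is $O(\ell)$, by (ii) and Lemma 2.

Thus the pair $(\xi,\omega)$ determines $\sigma$, and the Gibbs measure $\pi$ satisfies

$$\pi(\sigma)\le\pi(\xi)\,e^{C\beta\ell-\beta H(\omega)} .\tag{6}$$

Summing over all families $\omega$ that can arise for any $\sigma$ and $i$, we claim that

$$\sum_\omega e^{-\beta_cH(\omega)}\le e^{C\ell}.\tag{7}$$

To prove this, first specify $i$ and the subset of $Q$ covered by large pieces. By (i), there are polynomially many choices in $\ell$. Let $Q_i$ be the part of $Q$ in columns $\le i$.

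Next specify the members of $\omega$ that are not contained in $Q_i$. Each meets column $i$ or a boundary line of $Q$. These five lines have at most $15\ell$ sites in $Q^+$, and by (ii) the pieces have total side at most $90\ell$. At most $3s^3$ possible pieces of side $s$ contain a given site. The number of choices is therefore at most

$$e^{90\ell}\Big(1+\sum_{s\ge1}3s^3e^{-s}\Big)^{15\ell}\le e^{C\ell},$$

and each has Boltzmann weight at most 1.

The other members of $\omega$ fill a region $V\subset Q_i$, which is now determined. The set $Q\setminus V$ splits into rectangles of total size $O(\ell)$. Giving them standard fillings and using Eq. (3), we get

$$Z(V;\beta_c)\le e^{C\ell}Z_\ell(\beta_c)\le e^{C\ell}.$$

This proves Eq. (7).

### Energy and dissipation

Let $\nu$ be a positive probability distribution on legal configurations. For each unordered pair $\xi,\xi'$ joined by a move, let $F_+$ be $\nu(\xi)$ times the rate of $\xi\to\xi'$, and let $F_-$ be the reverse flow. The activity, absolute current and entropy production per site are

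$$\alpha=\frac1{N^2}\sum(F_++F_-),\qquad j=\frac1{N^2}\sum|F_+-F_-|,$$

$$q=\frac1{N^2}\sum(F_+-F_-)\ln\frac{F_+}{F_-}.$$

Here $\alpha\le1$. The inequality $(x-y)\ln(x/y)\ge(x-y)^2/(x+y)$ and the Cauchy–Schwarz inequality give the known bound [12]

$$j\le\sqrt{\alpha q}.\tag{8}$$

**Lemma 3.** Let $\delta=1-T/T_c>0$. For every $\nu$ and every integer $1\le\ell\le N$,

$$u\le\frac{C}{\delta\ell}+e^{C\beta\ell}\sqrt q .\tag{9}$$

*Proof.* Put $f=\nu/\pi$, and erase loops from the route joining $\sigma$ to $\Phi\sigma$. Then

$$\nu(\sigma)\le\pi(\sigma)f(\Phi\sigma)+\pi(\sigma)\sum_{(\xi,\xi')\in\text{route}}|f(\xi)-f(\xi')| .$$

Sum this over all $\sigma$ with $H_U\ge\kappa\ell$, using Eqs. (6) and (7) and $\beta>\beta_c>1$. In the first term $H(\omega)=H_U$, which gains a factor $e^{-(\beta-\beta_c)\kappa\ell}$. In the second term, every legal move has rate at least $e^{-4\beta}/13$, so detailed balance gives

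$$\pi(\xi)|f(\xi)-f(\xi')|\le13e^{4\beta}|F_+-F_-|.$$

We obtain

$$\nu(H_U\ge\kappa\ell)\le e^{(C-\delta\kappa)\beta\ell}+e^{C\beta\ell}\sum_{\text{moves in }Q^+}|F_+-F_-| .$$

Choose $\kappa=(C+1)/\delta$. Since $H_U\le18\ell^2$, it follows that

$$\langle H_U\rangle\le C\ell/\delta+e^{C\beta\ell}\sum_{\text{moves in }Q^+}|F_+-F_-| .$$

Cover $\Lambda$ by at most $4N^2/\ell^2$ boxes $Q$ whose enlargements have bounded overlap, and sum. This accounts for all pieces that are not large. A large piece has energy at most $5s$ and at least $(s-1)^2\ge\ell s/2$ sites. Large pieces therefore contribute at most $10/\ell$ to $u$. Equation (8) completes the proof. ∎

### Quenches and slow cooling

Suppose that, from some time on, $T(t)$ is differentiable, nonincreasing and below $T_c$. Let $h$ be the Shannon entropy per site. The Gibbs variational principle and Eq. (3) give $0\le h\le u/T_c$. Hence

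$$\psi:=\frac{u-Th}{T_c-T}\qquad\text{satisfies}\qquad h\le\frac u{T_c}\le\psi\le\frac u{T_c-T}.\tag{10}$$

Detailed balance gives $\dot h=q+\beta\dot u$. Therefore

$$\dot\psi=\frac{-Tq+\dot T(\psi-h)}{T_c-T}\le-\frac{T}{T_c}\,q .\tag{11}$$

Let the temperature stay in $[T_-,T_+]\subset(0,T_c)$ for a time $\tau$, and put $\delta_+=1-T_+/T_c$. Since $u\le2$, Eqs. (10) and (11) show that at some instant $t_*$ in this interval

$$q(t_*)\le\frac{2}{T_-\delta_+\tau}.$$

Apply Eq. (9) at $t_*$ with $\ell=\lfloor T_-\ln\tau/(4C)\rfloor$, where $C\ge1$ is the constant in its exponent. This choice is admissible when $\tau$ is large and $N\ge\ln\tau$. The last term of Eq. (9) is then $O(\tau^{-1/4})$ at fixed $T_\pm$. For large $\tau$ we obtain

$$u(t_*)\le\frac{C}{\delta_+T_-\ln\tau}.$$

Because $\psi$ is nonincreasing, Eq. (10) gives $u(t)\le u(t_*)/\delta_+$ at all later times. Thus

$$L(t)\ge c\,\delta_+^2\,T_-\ln\tau\qquad(t\ge t_*).$$

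For a quench, take $T_\pm=T$ and $\tau=t$. For linear cooling, take $T_-=T_c/4$, $T_+=T_c/2$ and $\tau=T_c/(4\Gamma)$; the bound extends to the final instant by continuity. This completes the proofs of Theorems 1 and 2. ∎

## THE TILING MODEL

We now turn to the [111] model of Ref. 1. Tile an $N\times N$ triangular torus, with $N$ a multiple of 3, by equal numbers of the three types of rhombus. A *wall* is an edge between unlike rhombi. In suitable units, $H$ is the number of walls.

Adding or removing a cube flips the three rhombi of a hexagon. We allow any flip rates that are at most one and satisfy detailed balance. The initial distribution is again uniform. Define

$$\beta_*=1/T_*=\inf\{\beta\ge0:\ \limsup_N N^{-2}\ln Z_N(\beta)\le0\}.$$

Below $T_*$ the free energy per site has frozen at its ground-state value, so $T_*$ plays the role of the corner rounding temperature. Let $u(t)$ be any subsequential limit of $\langle H\rangle_t/N^2$, and put $L(t)=1/u(t)$. Such limits exist because these functions are uniformly bounded and uniformly Lipschitz in $t$.

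**Theorem 3.** We have $T_*>0$. For a quench to any $0<T<T_*$,

$$\liminf_{t\to\infty}L(t)/t^{1/4}<\infty .$$

In particular, $L(t)\sim t^{1/3}$ is impossible.

The proof adapts the method of Kohn and Otto [13] to probability currents. In it, constants may depend on $T$.

*Proof.* We first show that every connected component of walls has at least $N$ edges. A smaller component would lift to a finite component in the plane. It would be surrounded by a circuit of adjacent rhombi, all of one type.

A rhombus of another type then lies inside the circuit. It has a side direction that the circuit's rhombi lack. Crossing sides of this direction repeatedly produces an infinite chain of rhombi, none of the circuit's type. Such a chain cannot leave the circuit, which is a contradiction.

A wall set with $m$ edges thus has at most $m/N$ components. The usual count of connected edge sets then bounds the number of such wall sets by $C^m$, with $C$ absolute. The walls, together with the rhombus covering one fixed triangle, determine the tiling. Hence $Z_N\le1$ for large $\beta$, and $T_*>0$.

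Choose $\beta_*<\beta'<\beta$. The variational principle gives $h\le\beta'u+o(1)$ as $N\to\infty$. The free energy $u-Th$ therefore lies between $(1-\beta'/\beta)u-o(1)$ and $u$. It decreases at rate $Tq$.

Every flippable hexagon contains three walls, so $\alpha\le Cu$. It follows that

$$\int_t^{2t}\alpha\,dt'\le Ct\,u(t)+o(1),\qquad\int_t^{2t}q\,dt'\le\beta u(t)+o(1).$$

By Eq. (8), $\int_t^{2t}j\,dt'\le C\sqrt t\,u(t)+o(1)$.

Suppose that $u(t)\le\eta t^{-1/4}$ for all $t\ge t_1>0$. We sum over dyadic intervals, and use $j\le1$ before $t_1$. At times $t=2^kt_1$ this gives

$$\int_0^tj\,dt'\le t_1+C\eta t^{1/4}+o(1).\tag{12}$$

We next bound the current needed to form domains of size $r$. Let $g\ge0$ be smooth and supported in the unit disk, with integral equal to the area of a rhombus. For each lattice vertex $x$, set

$$m_x=r^{-2}\sum_{R\text{ of type 1}}g\big((z_R-x)/r\big),\qquad X=N^{-2}\sum_x|m_x-\tfrac13| ,$$

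where $z_R$ is the center of $R$. A flip moves one rhombus of type 1 by a bounded distance. It changes $O(r^2)$ of the $m_x$ by $O(r^{-3})$ each. Therefore

$$\Big|\frac{d\langle X\rangle}{dt}\Big|\le\frac Cr\,j .\tag{13}$$

By a theorem of Sheffield (Theorem 2.1 of Ref. 14), uniform measures on torus tilings of fixed slope converge to an ergodic Gibbs measure of that slope. Here the limit has density $1/3$ of each rhombus. The mean ergodic theorem then gives $\lim_N\langle X\rangle_0\le1/8$ for all large $r$.

If no wall lies within distance $2r$ of $x$, then $m_x$ is either 0 or close to 1. In both cases $|m_x-\frac13|\ge\frac13$. For $N\ge r$, each wall component has at least $r$ edges, so at most $CrH$ vertices lie within $2r$ of a wall. Thus

$$\langle X\rangle_t\ge\tfrac13-Cru(t)-o(1).$$

Take $r=ct^{1/4}/\eta$, with $c$ small enough that this bound is at least $1/4-o(1)$. Integrate Eq. (13), use Eq. (12), and let $N\to\infty$. For large dyadic $t$ we find

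$$t^{1/4}/\eta\le C\,(t_1+\eta t^{1/4}).$$

Letting $t\to\infty$ gives $\eta^2\ge1/C$. Hence $\limsup_{t\to\infty}t^{1/4}u(t)>0$, as claimed. ∎

## CONCLUSIONS

Logarithmic coarsening does occur in a nonrandom short-range model with detailed balance. In the shell model, the form $L\sim T\ln t$ proposed in Ref. 1 holds up to constant factors throughout the ordered phase. The logarithm also survives slow cooling, because the barrier per unit length stays positive at and above $T_c$.

Two limitations remain. The shell model uses hard matching rules, and our proof does not cover finite penalties for breaking them. The logarithmic law also remains a conjecture for the two original models of Ref. 1, although Theorem 3 shows that their tiling model does violate the conventional growth law.
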